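\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ord}{ord}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\generatedQ}[1]{\left\langle #1 \right\rangle_\mathbb{Q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand*\circled[1]{\tikz[baseline=(char.base)]{
  \node[shape=circle,draw,inner sep=1.5pt] (char) {#1};}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Rational angles in plane lattices: a short proof]{A short proof of the bound for rational angles in plane lattices}
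\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dvornicich, Veneziano and Zannier proved that if a plane lattice has three independent angles which are rational multiples of $\pi$, then the denominators of all such angles are bounded by an absolute constant, unless the lattice belongs to one of two explicit families.

We give a short proof of this theorem, with a smaller constant. It uses the pigeonhole principle, B\'ezout's theorem and one point at infinity on a plane curve, and it treats all configurations of angles at once.
\end{abstract}

\maketitle

\section{Introduction}

Two lines joining the origin to points of a lattice $\Lambda\subset\C$ are said to form a \emph{rational angle} if the angle between them is a rational multiple of $\pi$. Such angles are scarce. Lucas \cite{Luc78} showed that no equilateral triangle has its vertices in $\Z^2$, and in fact the rational angles of $\Z^2$ are all multiples of $\pi/4$ (see Calcut \cite{Cal09}). Scherrer \cite{Sch46} showed that a regular polygon with vertices in any plane lattice has $3$, $4$ or $6$ sides.

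\medskip

The study of rational angles in an arbitrary lattice is due to Dvornicich, Veneziano and Zannier \cite{DVZ22}. Only the \emph{space} $V=\Q\Lambda$ matters, and up to homothety it has the form $\generatedQ{1,\tau}$. Two rational angles can be prescribed freely, so the first restrictions appear with three independent ones. These occur among four lines, or among three lines and a further pair, or in three disjoint pairs; accordingly $V$ is said to be of type \circled{4}, \circled{3}+\circled{2} or \circled{2}+\circled{2}+\circled{2}.

Even then the denominators can be large, because of the following two families of spaces $\generatedQ{1,\tau}$, found in \cite[\S 6.4]{DVZ22}. In both, $\tau$ is non-zero and purely imaginary, and $y\neq1$ is a root of unity:
\begin{gather}
 \tau^2+(c-1)\frac{y+1}{y-1}\,\tau-c=0,\qquad c\in\Q\setminus\{0,\pm1\};\tag{F1}\label{F1}\\
 \tau=\frac{y+1}{y-1}.\tag{F2}\label{F2}
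\end{gather}
We shall prove the following.

\begin{thm}\label{thm:main}
Let $V$ be a space of type \circled{2}+\circled{2}+\circled{2}, \circled{3}+\circled{2} or \circled{4}. Then either $V$ is homothetic to a space of one of the families \eqref{F1}, \eqref{F2}, or every rational angle $\frac{a}{b}2\pi$ of $V$, with $a,b$ coprime, satisfies $b<2^{67}$.
\end{thm}

This is the main theorem of \cite{DVZ22} (Theorem 1.1 there), where the bound is
\[
 2^7\cdot3^4\cdot5^3\cdot\Big(\prod_{7\le p\le37}p\Big)^2>10^{28}>2^{67}.
\]
Using Minkowski's second theorem in place of the pigeonhole principle, our argument gives $b<10^6$; see Remark~\ref{rem:minkowski}.

\medskip

The proof in \cite{DVZ22} eliminates $\tau$ and obtains, for each type, an equation in three roots of unity; the largest has $27$ terms. The common order of a solution is then examined one prime at a time, and the one-parameter families of solutions are determined in fifteen cases, with the help of a theorem of Conway and Jones \cite{CJ76} and some computer checks. The sequel \cite{DLVZ}, written with Lombardo, starts from the same equations, refines the bound and completes the classification by computer. These papers contain much finer information than Theorem~\ref{thm:main}, for instance on the primes which may divide $b$, and we do not recover it.

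Here we do not eliminate $\tau$. We regard $(\tau,\overline\tau)$ as a point of the plane $\C^2$, on which the angles are cross-ratios. Three roots of unity of common order $N$ satisfy two short multiplicative relations, and these define two plane curves of small degree through $(\tau,\overline\tau)$. For large $N$ this point has more conjugates than B\'ezout's theorem allows, so the curves have a common component through it. A single point at infinity of that component then shows that one of the angles is right. Finally, a space of one of the three types with a right angle is easily seen to belong to \eqref{F1} or \eqref{F2}.

\medskip

The first half of this argument is a familiar method. Comparing the degree of a point with the size of its multiplicative relations is standard in problems of unlikely intersections (see \cite{BMZ99} and \cite{Zan12}), and Schmidt \cite{Sch23} has given a proof of the multiplicative Manin--Mumford theorem by the pigeonhole principle. Short lattice vectors and Galois theory are also used in \cite[\S5]{DVZ22}. The presence of a right angle in both families is noted in \cite[\S6.4]{DVZ22}, and the theorem is recalled in this form in \cite[\S1]{DLVZ}. What appears to be new is the use of the $(\tau,\overline\tau)$-plane, together with Proposition~\ref{prop:right}, which produces the right angle directly and replaces the case analysis. No result of the papers just mentioned is used in the proof.

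\subsection*{Organization of the paper}
In \S\ref{sec:notation} we fix the terminology, and in \S\ref{sec:equations} we express the angles as cross-ratios. In \S\ref{sec:bound} we bound $N$ when there is no common component. In \S\ref{sec:families} we show that a common component leads to the two families, and we conclude the proof.

\section{Terminology and notation}\label{sec:notation}

We follow the terminology of \cite{DVZ22}. A \emph{space} $V$ is the $\Q$-span of two $\R$-linearly independent complex numbers, and it is \emph{homothetic} to the spaces $\lambda V$ with $\lambda\in\C^*$. The \emph{lines} of $V$ are the sets $\R v$ with $0\neq v\in V$. A \emph{rational angle} of $V$ is a pair of distinct lines, called its \emph{sides}, which meet at a rational multiple of $\pi$. We do not distinguish it from the same pair in the opposite order. A \emph{rational $n$-tuple} is a set of $n$ lines, any two of which form a rational angle.

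By a \emph{configuration} we mean a rational $4$-tuple, or a rational triple together with a disjoint rational pair, or three disjoint rational pairs. The three types in Theorem~\ref{thm:main} signify that $V$ contains a configuration of the corresponding shape. We view a configuration as a graph, whose vertices are its lines (the \emph{sides}) and whose edges are the pairs lying in the same tuple (the \emph{angles}). This graph is
\[
 K_4,\qquad K_3\sqcup K_2\qquad\text{or}\qquad K_2\sqcup K_2\sqcup K_2,
\]
and in each case it has a spanning forest with three edges.

\begin{lemma}\label{lemma:graph}
Let $\Gamma$ be a configuration in a space $V$.
\begin{enumerate}[(i)]
 \item Removing one side from $\Gamma$ leaves at least two angles, and removing two sides leaves at least one.
 \item Every rational angle of $V$ is an angle of some configuration in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
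Part (i) is clear from the three graphs. For (ii), let $T$ be a spanning forest of $\Gamma$ and let $e$ be a rational angle not in $T$. Add $e$ to $T$ and delete an edge of $T$, chosen on the cycle if one has been created. We obtain a forest with three edges which contains $e$. Apart from isolated vertices, its components have $4$, or $3+2$, or $2+2+2$ vertices. Since sums of rational angles are rational, they are the tuples of a configuration.
\end{proof}

For $k\in\Z^3$ and a triple $x=(x_1,x_2,x_3)$ we write $x^k=x_1^{k_1}x_2^{k_2}x_3^{k_3}$ and $\abs{k}=\abs{k_1}+\abs{k_2}+\abs{k_3}$. Euler's function is denoted by $\varphi$.

\section{Equations}\label{sec:equations}

Fix a configuration $\Gamma$ in a space $V$. Dividing $V$ by one of its elements which lies on no side of $\Gamma$, we may assume that $V=\generatedQ{1,\tau}$ and that $\R$ is not a side. Every side is then $\R(\tau-u)$ for a unique $u\in\Q$, and we identify it with $u$.

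To an angle $e=(u,v)$ of $\Gamma$ we attach the rational functions
\begin{equation}\label{eq:X}
 \mu_e(z)=\frac{z-v}{z-u},\qquad X_e(s,t)=\frac{\mu_e(s)}{\mu_e(t)}=\frac{(s-v)(t-u)}{(s-u)(t-v)}\in\Q(s,t).
\end{equation}
If $\theta$ is the amplitude of $e$, then $\mu_e(\tau)$ is a real multiple of $\exp(i\theta)$, whence
\begin{equation}\label{eq:laguerre}
 x_e:=X_e(\tau,\overline\tau)=\exp(2i\theta).
\end{equation}
(This is Laguerre's formula for an angle as a cross-ratio.) Thus $x_e$ is a root of unity different from $1$, and $x_e=-1$ exactly when $e$ is a right angle.

Let $X=(X_1,X_2,X_3)$ be the functions attached to the edges of a spanning forest of $\Gamma$, and let $x=(x_1,x_2,x_3)$ be their values at $(\tau,\overline\tau)$. We have $X_{(v,u)}=X_{(u,v)}^{-1}$ and $X_{(u,v)}X_{(v,w)}=X_{(u,w)}$, so every $X_e$ is a monomial $X^k$ with $k\in\Z^3$. We denote by $N$ the order of the cyclic group generated by $x_1,x_2,x_3$; then $x_e^N=1$ for all angles $e$ of $\Gamma$.

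None of the factors $s-u$, $t-u$ in \eqref{eq:X} vanishes at $(\tau,\overline\tau)$. Hence the $X_e$ restrict to non-zero rational functions on any irreducible curve through this point. We say that $\Gamma$ is \emph{deformable} if there are an irreducible curve $\Ci\subset\C^2$ through $(\tau,\overline\tau)$ and linearly independent $m,n\in\Z^3$ such that
\begin{equation}\label{eq:deformable}
 X^m=X^n=1\quad\text{identically on }\Ci.
\end{equation}

\section{The bound outside special families}\label{sec:bound}

We use B\'ezout's theorem in the following form: two coprime polynomials in $\C[s,t]$, of degrees $d$ and $d'$, have at most $dd'$ common zeros.

\begin{lemma}\label{lemma:bezout}
Suppose that $\Gamma$ is not deformable. If $m,n\in\Z^3$ are linearly independent and $x^m=x^n=1$, then $\varphi(N)\le4\abs{m}\abs{n}$.
\end{lemma}
\begin{proof}
Clearing denominators in $X^m=1$ and $X^n=1$ gives polynomials $F,G\in\Q[s,t]$, of degrees at most $2\abs m$ and $2\abs n$, which vanish at $(\tau,\overline\tau)$. Let $H\in\Q[s,t]$ be their greatest common divisor. If $H(\tau,\overline\tau)=0$, then $H$ vanishes on an irreducible curve through $(\tau,\overline\tau)$, and \eqref{eq:deformable} holds on that curve, contrary to the hypothesis.

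Hence $(\tau,\overline\tau)$ is a common zero of the coprime polynomials $F/H$ and $G/H$. These have rational coefficients and at most $4\abs m\abs n$ common zeros, so the point $(\tau,\overline\tau)$ is algebraic and has at most $4\abs m\abs n$ conjugates over $\Q$. But $\Q(\tau,\overline\tau)$ contains $x_1,x_2,x_3$, and therefore a primitive $N$-th root of unity, so its degree is at least $\varphi(N)$.
\end{proof}

\begin{prop}\label{prop:bound}
If $\Gamma$ is not deformable, then $N<2^{66}$.
\end{prop}
\begin{proof}
There are more than $N$ vectors $k\in\Z^3$ with $0\le k_j\le N^{1/3}$, and $x^k$ takes at most $N$ values. Subtracting two vectors with the same value, we find $m\ne0$ with $x^m=1$ and $\abs m\le3N^{1/3}$. After renumbering, $m_3\neq0$. The same argument applied to $x_1,x_2$ alone gives $n=(n_1,n_2,0)\ne0$ with $x^n=1$ and $\abs n\le2N^{1/2}$. The vectors $m,n$ are linearly independent, so Lemma~\ref{lemma:bezout} yields
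\[
 \varphi(N)\le24N^{5/6}.
\]
If $N$ has $r$ distinct prime factors, then
\begin{equation}\label{eq:phi}
 \frac{N}{\varphi(N)}=\prod_{p\mid N}\frac{p}{p-1}\le\frac21\cdot\frac32\cdots\frac{r+1}{r}=r+1.
\end{equation}
Writing $N=2^L$ with $L$ real, we have $r\le L$ and so $2^{L/6}\le24(L+1)$. This is false for $L=66$, as $2048>1608$, and $2^{L/6}/(L+1)$ increases from there on.
\end{proof}

\section{The special families}\label{sec:families}

\subsection{Deformable configurations}

\begin{lemma}\label{lemma:constant}
Let $\Ci$ be an irreducible curve through $(\tau,\overline\tau)$. Then $X_e$ is constant on $\Ci$ for at most one angle $e$ of $\Gamma$.
\end{lemma}
\begin{proof}
If $X_e$ is constant, then $\mu_e(s)=x_e\mu_e(t)$ on $\Ci$. So $\Ci$ lies in the graph $s=M(t)$ of the M\"obius transformation $M(t)=\mu_e^{-1}(x_e\mu_e(t))$. Being infinite, $\Ci$ determines $M$. In turn $M$ determines $e$: as $x_e\neq1$, its fixed points are exactly $\mu_e^{-1}(0)$ and $\mu_e^{-1}(\infty)$, the two sides of $e$.
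\end{proof}

\begin{prop}\label{prop:right}
A deformable configuration contains a right angle.
\end{prop}
\begin{proof}
Let $\Ci,m,n$ be as in \eqref{eq:deformable}. By Lemma~\ref{lemma:constant} one of $X_1,X_2,X_3$ is non-constant on $\Ci$, and so it has a zero $P$ on the smooth projective model of $\Ci$. The vector
\[
 w=(\ord_PX_1,\ord_PX_2,\ord_PX_3)
\]
is non-zero, and by \eqref{eq:deformable} it is orthogonal to $m$ and $n$. Its orthogonal complement in $\Q^3$ is therefore $\Q m+\Q n$. Let $s_0,t_0\in\C\cup\{\infty\}$ be the values of $s,t$ at $P$.

Call an angle $e$ of $\Gamma$ \emph{untouched} if neither of its sides equals $s_0$ or $t_0$. For such an angle the value
\begin{equation}\label{eq:value}
 X_e(P)=\mu_e(s_0)/\mu_e(t_0)
\end{equation}
is finite and non-zero. Writing $X_e=X^k$, we get $k\cdot w=\ord_PX_e=0$, that is, $k\in\Q m+\Q n$. Some positive power of $X_e$ is then equal to $1$ on $\Ci$, so $X_e$ is constant on $\Ci$, with value $x_e$.

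By Lemma~\ref{lemma:constant} there is thus at most one untouched angle. By the first half of Lemma~\ref{lemma:graph}(i), this forces $s_0$ and $t_0$ to be two distinct sides of $\Gamma$; in particular they are rational numbers. By the second half, an untouched angle $e$ does exist. Now \eqref{eq:value} shows that $x_e=X_e(P)$ is rational. It is also a root of unity different from $1$, so $x_e=-1$.
\end{proof}

\subsection{Spaces with a right angle}

\begin{lemma}\label{lemma:families}
A space which has a right angle and a second rational angle is homothetic to a space of one of the families \eqref{F1}, \eqref{F2}.
\end{lemma}
\begin{proof}
We choose new coordinates, so that the space is $\generatedQ{1,\tau}$ with $\overline\tau=-\tau$ and the right angle has sides $\R$ and $\R\tau$. The second angle has a side different from these two. Replacing $\tau$ by a rational multiple, we may assume that this side is $\R(\tau+1)$. Put
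\[
 \eta=\frac{\tau+1}{\tau-1}=-\frac{\tau+1}{\overline\tau+1},\qquad\text{so that}\qquad\tau=\frac{\eta+1}{\eta-1}.
\]
If the other side is $\R$ or $\R\tau$, then $\eta$ is a root of unity and we are in \eqref{F2}. Otherwise the other side is $\R(\tau+c)$ with $c\in\Q\setminus\{0,1\}$. By \eqref{eq:laguerre},
\[
 y=\frac{(\tau+1)(\overline\tau+c)}{(\tau+c)(\overline\tau+1)}=\frac{\tau^2-(c-1)\tau-c}{\tau^2+(c-1)\tau-c}
\]
is a root of unity different from $1$. If $c\neq-1$, clearing the denominator gives \eqref{F1}. If $c=-1$, then $y=\eta^2$, and we are again in \eqref{F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V$ has a right angle, Lemma~\ref{lemma:families} applies. Suppose that it has none, and let $e$ be a rational angle of $V$, of amplitude $\frac ab2\pi$ with $a,b$ coprime. By Lemma~\ref{lemma:graph}(ii), $e$ is an angle of a configuration $\Gamma$. By Proposition~\ref{prop:right}, $\Gamma$ is not deformable, so $N<2^{66}$ by Proposition~\ref{prop:bound}. Finally $\exp(4\pi ia/b)^N=1$ by \eqref{eq:laguerre}. Hence $b$ divides $2N$, and $b<2^{67}$.
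\end{proof}

\begin{rem}\label{rem:minkowski}
A better choice of $m,n$ in Proposition~\ref{prop:bound} gives $b<10^6$. Minkowski's second theorem \cite[Ch.~VIII]{Cas71} says that the successive minima of a lattice of determinant $D$ in $\R^3$, with respect to a norm whose unit ball has volume $B$, satisfy $\lambda_1\lambda_2\lambda_3\le8D/B$. The lattice $\{k\in\Z^3:x^k=1\}$ has $D=N$, and our norm has $B=4/3$. So we may take $\abs m\abs n=\lambda_1\lambda_2\le(6N)^{2/3}$, and Lemma~\ref{lemma:bezout} together with \eqref{eq:phi} gives
\[
 N\le2304\,(N/\varphi(N))^3\le2304\,(r+1)^3.
\]
For $r\ge8$ the product of the first $r$ primes exceeds the right-hand side, so $r\le7$. Then $N/\varphi(N)\le\prod_{p\le17}p/(p-1)<5.54$, whence $N<4\cdot10^5$ and $b\le 2N<10^6$.
\end{rem}

\begin{thebibliography}{DLVZ}

\bibitem[BMZ99]{BMZ99}
E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no.~20, 1119--1140.

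\bibitem[Cal09]{Cal09}
J.~S.~Calcut, \emph{Gaussian integers and arctangent identities for $\pi$}, Amer. Math. Monthly \textbf{116} (2009), 515--530.

\bibitem[Cas71]{Cas71}
J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Grundlehren der mathematischen Wissenschaften 99, Springer, 1971.

\bibitem[CJ76]{CJ76}
J.~H.~Conway and A.~J.~Jones, \emph{Trigonometric Diophantine equations (On vanishing sums of roots of unity)}, Acta Arith. \textbf{30} (1976), 229--240.

\bibitem[DLVZ]{DLVZ}
R.~Dvornicich, D.~Lombardo, F.~Veneziano and U.~Zannier, \emph{Classification of rational angles in plane lattices II}, arXiv:2404.02559.

\bibitem[DVZ22]{DVZ22}
R.~Dvornicich, F.~Veneziano and U.~Zannier, \emph{Classification of rational angles in plane lattices}, Bull. Amer. Math. Soc. \textbf{59} (2022), 191--226; arXiv:2005.13598.

\bibitem[Luc78]{Luc78}
E.~Lucas, \emph{Th\'eor\`eme sur la g\'eom\'etrie des quinconces}, Bull. Soc. Math. France \textbf{6} (1878), 9--10.

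\bibitem[Sch46]{Sch46}
W.~Scherrer, \emph{Die Einlagerung eines regul\"aren Vielecks in ein Gitter}, Elem. Math. \textbf{1} (1946), 97--98.

\bibitem[Sch23]{Sch23}
H.~Schmidt, \emph{A short note on Manin--Mumford}, Int. J. Number Theory \textbf{19} (2023), doi:10.1142/S1793042123500094.

\bibitem[Zan12]{Zan12}
U.~Zannier, \emph{Some problems of unlikely intersections in arithmetic and geometry}, Annals of Mathematics Studies 181, Princeton University Press, 2012.

\end{thebibliography}

\end{document}
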